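\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wdim}{wdim}
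\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mingr}{mingr}

\title{Minimal growth constants of virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ball of radius $n$ in a virtually nilpotent group of growth degree $d$ has $(c+o(1))n^d$ elements.
Bounds of Lyons, Mann, Tessera and Tointon place the infimum of $c$ between $\exp(-O(d^2\log d))$ and roughly $1/d!$.
We prove that among groups of class at most $s$ the infimum is $\exp(-d^{5/4+o(1)})$, for every fixed $s\ge3$ and more generally for $3\le s\le d^{o(1)}$.
Without restriction on the class we prove $c\ge\exp(-d^{11/8+o(1)})$.
For nilpotent groups we show that the best constant valid at all radii is $\exp(-d^{1+o(1)})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a group $G$ with a finite generating set $S$, let $b_{G,S}(n)$ be the number of elements of word length at most $n$.
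By Gromov's theorem \cite{Gro81}, this function is polynomially bounded exactly when $G$ is virtually nilpotent.
In that case there is an integer $d$, the \textit{growth degree} \cite{Bas72,Gui73}, for which the \textit{growth constant}
\[
c(G,S):=\lim_{n\to\infty} b_{G,S}(n)/n^d
\]
exists and is positive \cite{Pan83}.
By the \textit{class} of $G$ we mean the nilpotency class of a torsion-free nilpotent subgroup of finite index.

In \cite{LMTT23}, Lyons, Mann, Tessera and Tointon define $\mingr(d)$ as the infimum of $b_{G,S}(n)/n^d$ over all $n\ge1$ and all $(G,S)$ of growth degree $d$.
Constants of this kind enter universal estimates for random walks and percolation.
They prove
\[
\frac{1}{2^{d(d+2)}\,((2d)!)^d}\le\mingr(d)\le\frac1{d!}\cdot\frac{(2d)!!}{(2d-1)!!},
\]
where the upper bound is the growth constant of an affine Coxeter group, and they leave the true value open.
The logarithms of the two bounds have orders $d^2\log d$ and $d\log d$.

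\begin{quest}[{cf.\ \cite[Remark 1.7]{LMTT23}}]\label{quest}
How small can $b_{G,S}(n)/n^d$ and its limit $c(G,S)$ be in terms of $d$?
\end{quest}

A positive but ineffective lower bound is due to Tessera and Tointon \cite{TT18}.
For nilpotent groups, \cite[Proposition 3.1]{LMTT23} gives $b_{G,S}(n)\ge2^{-d^2}n^d$, and the general bound above follows by passing to a nilpotent subgroup of bounded index.
In \cite[Lemma 6.11]{Gap26}, the index is replaced by data of the solvable and semisimple layers of the finite quotient.
However, generators of a nilpotent subgroup of finite index may need length $\exp(d^{1/2+o(1)})$, since $\GL_d(\Z)$ has elements of that order.
Passing to such a subgroup can therefore cost a factor $\exp(d^{3/2+o(1)})$.

We determine the exponent in Question \ref{quest} for the limit in every fixed class $s\ge3$, and for all radii in the nilpotent case.
Let $c(d,s)$ be the infimum of $c(G,S)$ over groups of growth degree $d$ and class at most $s$.

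\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge C$ and $s\ge1$,
\begin{enumerate}
\item $c(d,s)\ge\exp\bigl(-\min\{s^{1/2}d^{5/4},\,d^{11/8}\}(\log d)^C\bigr)$, and
\item $c(d,3)\le\exp(-d^{5/4}/C)$.
\end{enumerate}
In particular, $c(d,s)=\exp(-d^{5/4+o(1)})$ whenever $3\le s\le d^{o(1)}$.
\end{thm}

\begin{thm}\label{thm:nilp}
There is an absolute constant $C$ such that every nilpotent group $G$ of growth degree $d\ge3$ satisfies
\[
b_{G,S}(n)\ge\exp\bigl(-Cd(\log d)^3\bigr)\,n^d
\]
for all finite generating sets $S$ and all $n\ge1$.
\end{thm}

The group $\Z^d$ shows that Theorem \ref{thm:nilp} is optimal up to the power of $\log d$.
Two parts of Question \ref{quest} are not settled here.
For unrestricted class, the exponent is only shown to lie between $5/4$ and $11/8$.
Also, Theorem \ref{thm:main}(1) concerns the limit, and gives no new lower bound for $\mingr(d)$.

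The main result is Theorem \ref{thm:main}(1), and we now outline its proof.
Let $N$ be a nilpotent normal subgroup of finite index.
Repeating a short word until it closes up in $G/N$ gives a rational vector in the abelianization of $N$, its displacement per repetition.
Normalized displacements of closed walks are the vectors that span the growth polytope of a periodic graph \cite{Fri13,IN23}, and we use them in the same way, as directions in which one can travel cheaply.
The growth constant is then controlled by the denominators of their Lie brackets (Proposition \ref{prop:count}).

We study these denominators one prime at a time.
Suppose that the $p$-elements of $G/N$ move a part of the Lie algebra of weighted dimension $(p-1)r_p$.
Up to logarithms, $\sum_p pr_p\le d$.
The trivial bound for the loss at $p$ is about $p^{d}$.
In bounded class we improve it to about $p^{r_p^2}$, and balancing the two bounds gives the exponent $5/4$.
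For this we lift the error terms to a tensor square, where they form a cyclotomic module of rank at most $r_p^2$.
The module structure survives further bracketing because the brackets are realized by a connection, namely Kato's transport of spectral subspaces \cite{Kat50}.

Section \ref{sec:pre} contains the counting argument, the proof of Theorem \ref{thm:nilp}, and the finite group theory.
The classification of finite simple groups enters only through the results quoted in Subsection \ref{subsec:finite}.
Theorem \ref{thm:main}(1) is proved in Section \ref{sec:main}, and Section \ref{sec:ex} gives the examples for (2).

\section{Notation}

\begin{itemize}
\item We assume $d\ge3$. The letter $C$ denotes absolute constants, and $A\lesssim B$ means $A\le CB(\log d)^C$.
A number $D\ge1$ is \textit{moderate} if $\log D\lesssim1$.

\item If a finite group $K$ acts on a $\Q$-vector space $V$, then $e_K$ is the averaging projection onto $V^K$, and $[V,K]:=(1-e_K)V$.

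\item For $\Zp$-submodules $A,A'$ of a $\Q$-vector space, the \textit{excess} $\ex(A,A')$ is the length of $(A+A')/A'$.
It is subadditive in $A$, and $\ex(A,A'')\le\ex(A,A')+\ex(A',A'')$.
Once a prime $p$ is fixed, additive subgroups are tacitly replaced by their $\Zp$-spans.

\item The \textit{diameter} of a finite group is the largest diameter of its connected Cayley graphs.
We often use Schreier's lemma: if every coset of a subgroup contains a word of length at most $D$, then the subgroup is generated by words of length at most $2D+1$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Virtually nilpotent groups}

Let $\fn$ be a finite-dimensional nilpotent Lie algebra over $\Q$, let $\bN=\exp\fn$, and let $F$ be a finite group acting on $\fn$.
A finitely generated subgroup $G\subset\bN\rtimes F$ is \textit{in standard form} if it surjects onto $F$ and $N:=G\cap\bN$ has rational Malcev completion $\bN$.

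Finite extensions of $\bN$ split, and their complements are conjugate, because $\bN$ is nilpotent and uniquely divisible.
Hence every finitely generated virtually nilpotent group has a quotient by a finite normal subgroup which is in standard form with $F$ acting faithfully.
This quotient has the same degree and class, and its balls are no larger.
For lower bounds we may therefore assume that $G$ is of this form.

Let $\fn=\gamma_1\supset\dots\supset\gamma_{s+1}=0$ be the lower central series, where $s$ is the class. Put
\[
V_j:=\gamma_j/\gamma_{j+1},\qquad h_j:=\dim V_j,\qquad\fg:=\bigoplus_jV_j .
\]
Then $d=\sum_jjh_j$, so $s\le\sqrt{2d}$.
The group $F$ acts faithfully on $V_1$, and hence embeds in $\GL_d(\Q)$.
For $E\subset\fn$, let $\gr_jE$ be the image of $E\cap\gamma_j$ in $V_j$.
The groups $\Lambda_j:=\gr_j\log N$ are lattices, and $[\Lambda_i,\Lambda_j]\subset\Lambda_{i+j}$.
The \textit{weighted dimension} of a subspace $E\subset\fn$ is
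\[
\wdim E:=\sum_{j\ge1}\dim(E\cap\gamma_j)=\sum_jj\dim\gr_jE ,
\]
and similarly for graded subspaces of $\fg$.
For $L\le F$, we write $G_L$ for the preimage of $L$ in $G$.

\begin{lem}\label{lem:ideal}
Let a finite group $K$ act on a Lie algebra $\mathfrak h$ over $\Q$, and put $W=[\mathfrak h,K]$.
Then $W+[W,W]$ is an ideal.
\end{lem}
\begin{proof}
We have $\mathfrak h=\mathfrak h^K\oplus W$ and $[\mathfrak h^K,W]\subset W$.
So $W+[W,W]$ is stable under $\mathfrak h^K$ and contains $[W,\mathfrak h]$.
\end{proof}

\begin{lem}\label{lem:ring}
Fix a prime $p$, and let $\cL(N)$ be the Lie $\Zp$-algebra generated by $\log N$. Then
\[
\Lambda_j\subset\gr_j\cL(N)\subset p^{-\lfloor j/(p-1)\rfloor}\Lambda_j .
\]
\end{lem}
\begin{proof}
Only the second inclusion needs proof. We use a valuation in the manner of Lazard.
On $\Q\langle X_1,\dots,X_k\rangle$ modulo terms of degree $>j$, put
\[
v\Bigl(\sum_w c_ww\Bigr):=\min_w\Bigl(\ord_pc_w+\frac{|w|}{p-1}\Bigr).
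\]
For $\alpha\ge1/(p-1)$, let $\Gamma_\alpha$ be the group of elements $1+a$, where $a$ has no constant term and $v(a)\ge\alpha$.
Since $\ord_p(n!)\le(n-1)/(p-1)$, we have $g\in\Gamma_\alpha$ if and only if $v(\log g)\ge\alpha$.
Moreover $[\Gamma_\alpha,\Gamma_\beta]\subset\Gamma_{\alpha+\beta}$.
So for $c\in\Zp$, the $c$-th power of an $i$-fold commutator of the $\exp X_l$ lies in $\Gamma_{\ord_pc+i/(p-1)}$.

Put $b=\lfloor j/(p-1)\rfloor$ and $\alpha=b+1/(p-1)$.
Suppose that $g\in\Gamma_\alpha$ and that $\log g$ is a Lie element with lowest term of degree $i\le j$.
The coefficients of this term have valuation at least $\alpha-i/(p-1)>-1$, so they lie in $\Zp$.
The free Lie ring is a direct summand of the free associative ring, so this term is a combination of $i$-fold brackets whose coefficients satisfy the same bound.
Dividing $g$ by the corresponding product of powers of commutators, we stay in $\Gamma_\alpha$ and increase $i$.
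Hence $g$ is a product of $\Zp$-powers of words in the $\exp X_l$.

This applies to $g=\exp(p^bX)$ for any Lie polynomial $X$ over $\Zp$.
Substitute elements of $\log N$ for the $X_l$, and recall that the $\Zp$-powers of elements of $N$ form a group.
We find that for $x\in\cL(N)$, some power of $\exp(p^bx)$ with exponent prime to $p$ lies in $N\exp\gamma_{j+1}$.
For $x\in\gamma_j$ this is the assertion.
\end{proof}

\subsection{Short words in the lower central series}

The standard commutators of weight $j$ have length about $2^j$.
Individual words of polynomial length deep in the lower central series are known \cite{ET15}, but we need a spanning set.

\begin{lem}\label{lem:words}
Let $\Phi$ be a finitely generated free group.
Then $(\gamma_j\Phi/\gamma_{j+1}\Phi)\otimes\Q$ is spanned by the classes of words in $\gamma_j\Phi$ which involve at most $j$ generators and have length at most $\exp(C(\log2j)^3)$.
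\end{lem}
\begin{proof}
For bounded $j$ we use standard commutators, so let $j$ be large.
Suppose $a_0^2\log_2(n+2)\le n$.
By the pigeonhole principle, two distinct subsets of $\{0,\dots,n\}$ have the same power sums in all degrees $<a_0$.
This gives a nonzero polynomial $\sum_{k\le n}c_kz^k$ with $c_k\in\{0,\pm1\}$ whose order of vanishing $a$ at $1$ is at least $a_0$.
By \cite{BEK99}, every nonzero polynomial of this shape has $a\le C\sqrt n$.
Taking $n$ to be a small constant multiple of $j^2$, we get
\[
\frac{j}{C\sqrt{\log j}}\le a<\frac j2,\qquad
\sum_kc_kk^i=0\quad(i<a),\qquad\sum_kc_kk^a\ne0 .
\]

The group $M=\gamma_{j-a}\Phi/\gamma_{j+1}\Phi$ is abelian.
Let $x_1,\dots,x_a$ be generators of $\Phi$, possibly repeated.
Conjugation by $x_i$ acts on $M\otimes\Q$ as $\exp N_i$, where $N_i$ raises the weight and induces $\ad x_i$ on the graded quotients.
For $\epsilon\in\{0,1\}^a$, the word $g_k=x_1^{\epsilon_1k}\cdots x_a^{\epsilon_ak}$ acts as $\sum_{i=0}^ak^iE_i(\epsilon)$, where $E_i(\epsilon)$ is homogeneous of degree $i$ in the $N_l$.
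For $w\in\gamma_{j-a}\Phi$, the word
\[
\prod_k(g_kwg_k^{-1})^{c_k}
\]
therefore has image $(\sum_kc_kk^a)E_a(\epsilon)w$.
It lies in $\gamma_j\Phi$, because $\gamma_{j-a}\Phi/\gamma_j\Phi$ is torsion-free.
Since $\sum_\epsilon(-1)^{a-|\epsilon|}E_a(\epsilon)=N_1\cdots N_a$, the span of these words contains $[x_1,[\dots,[x_a,w]]]$.

Thus a spanning set in weight $j-a$ gives one in weight $j$, with at most $a$ further generators in each word and with lengths multiplied by at most $j^C$.
The recursion has depth $O((\log j)^{3/2})$.
\end{proof}

\subsection{Counting}

Let $\ell:=\exp(C(\log2s)^3)$ bound the lengths in Lemma \ref{lem:words} for $j\le s$.
Let $X\subset V_1$ be a finite spanning set.
Evaluating those words on $X$ gives a spanning set of $V_j$.
A basis chosen from it is called a \textit{short basis}.
Each of its members is an integral combination of $j$-fold brackets involving, altogether, at most $j$ elements of $X$.

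We count layer by layer, as in \cite{Bas72,LMTT23}.
Multiples of a basis vector are produced by the diminishing ranges of Hardy and Littlewood.

\begin{lem}\label{lem:greedy}
For every real $x\in[0,R^j]$ there are positive integers $k_1,\dots,k_m$, with $m\ge0$, such that $\sum k_i\le2jR$ and $0\le x-\sum k_i^j<(4j)^j$.
\end{lem}
\begin{proof}
While $x\ge(4j)^j$, subtract $k^j$ with $k=\lfloor x^{1/j}\rfloor$.
The remainder is less than $j(k+1)^{j-1}\le k^j\exp(1/4)/4<k^j\exp(-1)$.
So the $k_i$ decrease with ratio at most $\exp(-1/j)$, and their sum is at most $2jR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
We may assume that $G=N$ is torsion-free.
Let $X$ be the image of $S$ in $V_1$, and let $b$ belong to a short basis of $V_j$.
Replacing each letter of its word by the $k$-th power gives an element of class $k^jb$ and length at most $k\ell$.
By Lemma \ref{lem:greedy}, at least $(R/4j)^j$ multiples of $b$ are classes of elements of $N\cap\exp\gamma_j$ of length at most $2jR\ell$.

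Choose one such multiple for each basis vector in each layer, and multiply the corresponding elements in order of weight.
The products are distinct, and have length at most $2dR\ell$.
With $R=n/(2d\ell)$ we get $b_{G,S}(n)\ge(n/(8ds\ell))^d$.
\end{proof}

We say that $x\in V_1$ has \textit{cost at most $D$} if, for some integer $q>0$, the vector $qx$ is the class of an element of $N$ of $S$-length at most $Dq$.

\begin{prop}\label{prop:count}
Suppose that the elements of $X$ have cost at most $D$, and let $B_j$ be the $\Z$-span of a short basis of $V_j$. Then
\[
c(G,S)\ge(2d\ell D)^{-d}\prod_j[B_j+\Lambda_j:\Lambda_j]^{-1}.
\]
\end{prop}
\begin{proof}
Choose a common $q$ for $X$.
For $b$ in the short basis of $V_j$, the vector $(qk)^jb$ is the class of an element of length at most $qk\ell D$.
Apply Lemma \ref{lem:greedy} to each coordinate in the box $\sum_b[0,(qR)^j]\,b$.
It shows that every point of $\Lambda_j$ in this box is the class of an element of $N\cap\exp\gamma_j$ of length at most $2jh_jqR\ell D+O(1)$.
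The last term accounts for the finitely many possible remainders, and does not depend on $R$.

As $R\to\infty$, the number of these points is asymptotic to $(qR)^{jh_j}\operatorname{covol}(B_j)/\operatorname{covol}(\Lambda_j)$.
The ratio of covolumes is at least $[B_j+\Lambda_j:\Lambda_j]^{-1}$.
Products of one element from each layer are distinct, and have length at most $2dqR\ell D+O(1)$.
\end{proof}

\subsection{Finite linear groups}\label{subsec:finite}

\begin{fact}\label{fact}
Let $F\le\GL_d(\Q)$ be finite.
\begin{enumerate}
\item We have $\log|F|\lesssim d$ (Minkowski). An element of prime power order has order at most $2d$.
\item Solvable subgroups of $F$ have derived length $O(\log d)$ \cite{New72}.
\item $F$ has a normal series whose factors are alternately solvable groups and direct products of nonabelian simple groups, and in which the number of factors of the second kind is at most the largest Fitting height of a solvable subgroup \cite{KS15}. By (2), this number is $O(\log d)$.
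\item A nonabelian simple section of $F$ has a faithful projective representation of degree at most $d$, or embeds in $\operatorname{Sp}_{2n}(2)$ with $2^n\le d$ \cite{FT78}. By the degree bounds of \cite{LS74}, it is therefore alternating or of moderate order.
\item A transitive permutation group of moderate degree has moderate diameter \cite{HS14}.
\item A direct product $B$ of nonabelian finite simple groups of diameter at most $D$ has diameter at most $C(\log|B|)^4D$ \cite{Don19}.
\end{enumerate}
\end{fact}

A minimal supplement $H$ of a normal subgroup $B$ of a finite group meets $B$ inside the Frattini subgroup of $H$.
So $H$ is solvable whenever the quotient by $B$ is.
In particular, (2) also holds for solvable sections of $F$.

The next argument is of the type used in \cite{BS92,EMST26}.

\begin{lem}\label{lem:solv}
There is a solvable subgroup $H\le F$ such that $G_H$ is generated by elements of moderate $S$-length.
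\end{lem}
\begin{proof}
Let $E$ be a section of $F$ with any generating set.
Let $B$ be a normal subgroup which is a product of nonabelian simple groups, with $E/B$ solvable.
We claim that all elements of $B$ have moderate length.

Let $T$ be a simple factor of $B$, and $M$ its normal closure in $E$.
Choose $1\ne x\in T$, taking a $3$-cycle if $T$ is alternating.
By Fact \ref{fact}(1) and (4), the $E$-class of $x$ has moderate size.
The group $E/C_E(M)$ acts faithfully and transitively on this class, so it has moderate diameter.
Likewise, $T$ has moderate diameter.
Hence each element of $M$ is represented modulo $C_E(M)$ by a word of moderate length.

Let $k=O(\log d)$ be the derived length of $E/B$, and evaluate the $k$-th derived word, of length $4^k$, on these representatives.
The values lie in $B$ and have moderate length.
Their images generate $M$, since $M$ is perfect.
As $M$ varies, they therefore generate $B$ as a normal subgroup.
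Now repeatedly adjoin conjugates by the generators of $E$.
The subgroup generated stops growing after at most $\log_2|B|$ rounds, so $B$ is generated by elements of moderate length.
Fact \ref{fact}(6) gives the claim.

It follows that a minimal supplement of $B$ in $E$ is solvable and has coset representatives of moderate length.
Go down the series in Fact \ref{fact}(3), and at each nonsolvable factor replace the current group by the preimage of such a supplement.
There are $O(\log d)$ steps, and by Schreier's lemma each multiplies the lengths of generators by a moderate number.
\end{proof}

\begin{lem}\label{lem:irr}
Let $L\le\GL_n(\Q)$ be finite and solvable, with $n\le d$.
\begin{enumerate}
\item If $L$ is irreducible, then $|L|$ has $O(\log d)$ prime divisors, and $L$ has moderate diameter.
\item In general, $e_L$ is a product of $O((\log d)^2)$ operators $e_{\langle g\rangle}$ with $g\in L$.
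\end{enumerate}
\end{lem}
\begin{proof}
(1) We use two standard bounds \cite[Chapter I]{MW93}.
A primitive solvable permutation group of degree $k$ has order at most $k^C$.
A finite primitive solvable subgroup of $\GL_k(\mathbb C)$ has centre of index at most $k^C$.

A complex constituent of $\Q^n$ is faithful and is induced from a primitive representation.
So $L$ embeds in an iterated wreath product of a primitive solvable linear group $H$ and primitive solvable permutation groups, with product of degrees at most $d$.
The centre of $H$ is generated by a root of unity which is an eigenvalue of an element of $L$, so it has order at most $2d^2$.
Thus $L$ has exponent at most $d^C$, which bounds the number of primes.
Each of the $O(\log d)$ derived factors then has diameter at most $d^C\log_2|L|$, and Schreier's lemma applies.

(2) Suppose first that $L$ is abelian.
Given any set of nontrivial characters, some element of $L$ is nontrivial on at least half of them.
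So $O(\log d)$ cyclic averages suffice.
In general, apply this to the action of $L^{(i)}/L^{(i+1)}$ on the fixed space of $L^{(i+1)}$, for each $i$.
\end{proof}

\section{Denominators of cycle vectors}\label{sec:main}

If $G_H$ is generated by a set $S'$ of elements of length at most $D$, then $c(G,S)\ge D^{-d}c(G_H,S')$.
By Lemma \ref{lem:solv}, we may therefore assume from now on that $F$ is solvable.

Subsection \ref{subsec:inv} introduces the vectors to which Proposition \ref{prop:count} will be applied.
Subsections \ref{subsec:transport} and \ref{subsec:local} bound the denominators of their brackets at one prime, and Subsection \ref{subsec:main} sums over the primes.

\subsection{Invariants}\label{subsec:inv}

\begin{defi}
For $g\in G$, choose $o>0$ with $g^o\in N$.
The \textit{cycle vector} $\omega(g)\in V_1$ is the class of $g^o$ divided by $o$.
For $L\le F$ and $g\in G_L$, put $\theta_L(g):=e_L\omega(g)$.
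\end{defi}

We have $\omega(g^k)=k\omega(g)$ and $\omega(hgh^{-1})=h\omega(g)$.
If $g=\exp(x)\varphi$ with $\varphi\in L$, then $\theta_L(g)$ is the class of $e_Lx$.
Hence $\theta_L$ is a homomorphism, and its image spans $V_1^L$.

\begin{lem}\label{lem:theta}
Let $L\le F$ and $g\in G_L$, and fix a prime $p$.
\begin{enumerate}
\item The cost of $\theta_L(g)$ is at most twice the length of $g$.
\item We have $p^\kappa\theta_L(g)\in\Lambda_1\otimes\Zp$, for an integer $\kappa\lesssim1$ depending only on $d$.
\item If $K\le L$ has index prime to $p$, then $\theta_L(g)\in\Zp\,\theta_K(G_K)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose lifts $\tilde\varphi\in G$ of the elements $\varphi\in L$.
The element $\prod_\varphi\tilde\varphi g^{ok}\tilde\varphi^{-1}$ has class $|L|ok\,\theta_L(g)$, and its length is at most $|L|ok|g|+O(1)$ as $k\to\infty$.

(2) This follows from Lemma \ref{lem:irr}(2) and Fact \ref{fact}(1).

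(3) Let the orbits of $\langle g\rangle$ on $G_K\backslash G_L$ have representatives $g_i$ and sizes $n_i$.
Then $g_ig^{n_i}g_i^{-1}\in G_K$. Since $g$ fixes $\omega(g)$,
\[
\sum_i\theta_K(g_ig^{n_i}g_i^{-1})=\sum_{K\varphi\in K\backslash L}e_K\varphi\,\omega(g)=[L:K]\,\theta_L(g).\qedhere
\]
\end{proof}

\begin{defi}
Let $F_p$ be the normal subgroup of $F$ generated by the $p$-elements. Put
\[
\rho_p:=\wdim[\fg,F_p],\qquad r_p:=\frac{\rho_p}{p-1},\qquad
\beta_p:=\ord_p|F|+\sum_jh_j\Bigl\lfloor\frac j{p-1}\Bigr\rfloor .
\]
Choose a Sylow $p$-subgroup $K$ of $F$, and let $U_{p,j}\subset V_j$ be the $\Zp$-span of the $j$-fold brackets of elements of $\theta_K(G_K)$.
\end{defi}

\begin{lem}\label{lem:rho}
We have $\sum_p\rho_p\lesssim d$ and $\sum_p\beta_p\lesssim d$.
The ideal of $\fg$ generated by $[\fg,F_p]$ has weighted dimension at most $\rho_p+2\rho_p^2/(p-1)$.
\end{lem}
\begin{proof}
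An irreducible summand of $V_j$ lies in $[V_j,F_p]$ exactly when $p$ divides the order of the image of $F$ on it.
So Lemma \ref{lem:irr}(1) gives the first bound. The second follows from Fact \ref{fact}(1).

Put $W_j=[V_j,F_p]$.
In any nontrivial irreducible representation of $F_p$, some $p$-element acts nontrivially.
The sum of its Galois conjugates therefore has degree at least $p-1$, and its multiplicity in $W_j\otimes\mathbb C$ is at most $\dim W_j/(p-1)$.
Hence
\[
\dim(W_i\otimes W_j)^{F_p}\le\dim W_i\dim W_j/(p-1).
\]
Multiply by $i+j$, sum, and apply Lemma \ref{lem:ideal}.
\end{proof}

\subsection{Parallel transport}\label{subsec:transport}

In this subsection only, $G\subset\bN\rtimes K$ is any group in standard form with $\gamma_{s+1}=0$, where $K$ is an elementary abelian $p$-group and $p$ is odd.
The action need not be faithful.
Fix $\sigma\in K$, and put
\[
e:=e_{\langle\sigma\rangle},\qquad\fu:=e\fn,\qquad W:=(1-e)\fn,\qquad\theta:=\theta_K .
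\]
Assume $\wdim W\le(p-1)r$.
Let $\fb$ be the ideal of $\fu$ generated by $[\fu,K]$.

Conjugating $G$ by an element of $\bN$ changes neither the $\Lambda_j$ nor the cycle vectors.
By the Jordan decomposition and the conjugacy of complements, we may thus assume that $G$ contains an element $t=\exp(\tau)\sigma$ with $\tau\in\fu$.
Put $\cL:=\cL(N)$. It is stable under $G$.

\begin{prop}\label{prop:A}
There is a $\Zp$-module $A$ with $e\cL\subset A\subset\fu$ and the following properties.
\begin{enumerate}
\item $\ex(A,\cL)\le Cs\log(2s)\,r^2$.
\item For $j\ge2$, every $j$-fold bracket of elements of $\theta(G)$ lies in $\gr_j\bigl(\frac1{j!}A+\fb\bigr)$.
\end{enumerate}
\end{prop}

\subsubsection{The connection}
Let $Y:=\bN t$. An element $y\in Y$ acts on $\fn$ by $\Ad y$, which we also denote by $y$.
It satisfies $(y^p-1)^s=0$.
So the following operators are polynomials in $y$, with rational coefficients independent of $y$:
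\begin{itemize}
\item the semisimple part $\sigma_y$, which is an automorphism of $\fn$;
\item the spectral projection $e_y$ onto $\ker(y-1)^s$;
\item the operator $J_y$ equal to $0$ on $\operatorname{im}e_y$ and to $(1-y)^{-1}$ on $\ker e_y$.
\end{itemize}
We have $\sigma_t=\sigma$ and $e_t=e$.

A \textit{section} is a polynomial map $f\colon Y\to\fn$.
Brackets of sections are taken pointwise.
On sections, the symbols $y,\sigma,e,J$ denote the pointwise operators $y,\sigma_y,e_y,J_y$.
For $\xi\in\fn$, regarded as a constant section, define
\[
(\partial_\xi f)(y):=\frac{d}{dz}\Big|_{z=0}f(\exp(z\xi)y),\qquad
\nabla_\xi f:=\partial_\xi f-[J\xi,f].
\]
Both operators are derivations of the bracket, and
\begin{equation}\label{eq:dy}
\partial_\xi(yf)=y\,\partial_\xi f+[\xi,yf].
\end{equation}

\begin{lem}\label{lem:flat}
The operator $\nabla_\xi$ commutes with $\sigma$, and hence with $e$.
\end{lem}
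\begin{proof}
Fix $y$ and put $w=J_y\xi$, so that $\xi=e_y\xi+w-yw$.
The curves $\exp(z\xi)y$ and $\exp(zw)\exp(ze_y\xi)\,y\exp(-zw)$ agree to first order at $z=0$.
Since $\sigma_y$ fixes $e_y\xi$, the semisimple part of $\exp(ze_y\xi)y$ is $\sigma_y$.
Hence $\partial_\xi\sigma_y=[\ad w,\sigma_y]$, which is the assertion.
\end{proof}

Let $\cS_l$ consist of the sections $f$ such that $\partial_{\xi_1}\cdots\partial_{\xi_k}f$ takes values in $\gamma_{l+k}$ for all $k\ge0$ and all $\xi_i$.
Then $\cS_1$ contains the constants, $[\cS_l,\cS_{l'}]\subset\cS_{l+l'}$, and $\cS_{s+1}=0$.
By \eqref{eq:dy}, $\cS_l$ is stable under $y$, and therefore under $\sigma$, $e$ and $J$.
Thus $\partial_\xi$ and $\nabla_\xi$ map $\cS_l$ into $\cS_{l+1}$.

Let $\cF$ be the smallest $\Zp$-module of sections which contains the constants in $\cL$ and is closed under brackets and under $y$.
Its members take values in $\cL$ at $t$.
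By \eqref{eq:dy}, it is closed under $\partial_\xi$ for $\xi\in\cL$.
Put $\cF_l:=\cF\cap\cS_l$ and $\cW:=J\cF$. Then $\cF_1=\cF$, and
\begin{equation}\label{eq:depth}
y\cW\subset\cW,\qquad e\cW=0,\qquad(1-e)\cF\subset\cW,\qquad(y-1)^{s+1}\cW=(y-1)^s\cF\subset\cF .
\end{equation}
For a module $\mathcal B$ of sections, let $\langle\mathcal B\rangle\subset\fn$ be the $\Zp$-span of the vectors $(Db)(t)$, where $b\in\mathcal B$ and $D=\nabla_{\xi_1}\cdots\nabla_{\xi_k}$ with $k\ge0$ and $\xi_i\in\cL$.
We define
\[
A:=\bigl\langle e\cF+e[\cW,\cW]\bigr\rangle .
\]

\subsubsection{The size of $A$}

\begin{lem}\label{lem:cut}
Let $\mathcal A,\mathcal B$ be $\Zp$-modules of sections.
Suppose that $y\mathcal A\subset\mathcal A$, that $e\mathcal A=0$, and that the members of $\mathcal B$ take values in $\gamma_l$. Then
\[
\ex\bigl(\langle e[\mathcal A,\mathcal B]\rangle,\ \langle e[(y-1)\mathcal A,\mathcal B]\rangle\bigr)\le r^2/l .
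\]
\end{lem}
\begin{proof}
For $0\le i<s$, let $E_i$ be the space of coinvariants of $\sigma\otimes\sigma$ on $(W\cap\gamma_{i+1})\otimes(W\cap\gamma_l)$, and put $E=\bigoplus_iE_i$.
Both tensor factors are sums of copies of $\Q(\zeta_p)$, so
\[
\dim E=\frac{\wdim W\cdot\dim(W\cap\gamma_l)}{p-1}\le\frac{(p-1)r^2}{l}.
\]
Using $E_{i+1}\subset E_i$, define an operator $\lambda$ on $E$ by $(\lambda\eta)_i=(\sigma\otimes1)\eta_i+\eta_{i+1}$, where $\eta_s=0$.
Its characteristic polynomial is a power of the $p$-th cyclotomic polynomial.

Extend $\nabla_\xi$ to tensor products by the Leibniz rule, and put $\nu=y-\sigma$.
For $a\in\mathcal A$, $b\in\mathcal B$ and $D$ as above, let $\eta(D,a,b)_i$ be the class of
\[
D\bigl(\nu^ia\otimes(1-e)b\bigr)(t).
\]
It lies in $E_i$, because $\nu^ia$ takes values in $\gamma_{i+1}$, and $\nabla_\xi$ commutes with $e$ and preserves sections with values in a given $\gamma_k$.
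Now $\nu^iy=\sigma\nu^i+\nu^{i+1}$, and $D$ commutes with $\sigma\otimes1$ by Lemma \ref{lem:flat}. Hence
\[
\eta(D,ya,b)=\lambda\,\eta(D,a,b).
\]
So the $\Zp$-span $\Xi$ of all the $\eta(D,a,b)$ is stable under $\lambda$.

The map $x\otimes x'\mapsto e[x,x']$ factors through $E_0$.
Applied to the component $i=0$, it defines a linear map $\Theta\colon E\to\fu$.
Since $e[a,b]=e[a,(1-e)b]$, we have $\Theta\eta(D,a,b)=(De[a,b])(t)$.
The two modules in the statement are therefore $\Theta\Xi$ and $\Theta(\lambda-1)\Xi$.

If $\Xi_0\subset\Xi$ is finitely generated and $\lambda$-stable, then $\Xi_0/(\lambda-1)\Xi_0$ has length
\[
\ord_p\det(\lambda-1\mid\Xi_0)=\frac{\operatorname{rank}\Xi_0}{p-1}\le\frac{r^2}l .
\]
Since $\Xi$ is the directed union of such modules, the same bound holds for $\Xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}(1)]
Put $A_l:=e\cL+\langle e\cF_l\rangle+\langle e[\cW,\cF_l]\rangle$, so that $A_{s+1}=e\cL$.
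For $f\in\cF_l$ and $\xi\in\cL$, Lemma \ref{lem:flat} gives
\[
\nabla_\xi(ef)=e\,\partial_\xi f-e[J\xi,f]\in e\cF_{l+1}+e[\cW,\cF_l].
\]
Hence $A_l=A_{l+1}+\langle e[\cW,\cF_l]\rangle$.
By \eqref{eq:depth}, we have $e[(y-1)^{s+1}\cW,\cF_l]\subset e\cF_{l+1}$.
Applying Lemma \ref{lem:cut} to $\mathcal A=(y-1)^i\cW$ for $0\le i\le s$, we obtain
\[
\ex(A_l,A_{l+1})\le(s+1)r^2/l .
\]
Similarly $e[(y-1)^{s+1}\cW,\cW]\subset e[\cW,\cF]$, so $\ex(A,A_1)\le(s+1)r^2$.

Finally, $e\cL+\cL=(1-e)\cL+\cL$ and $(t-1)^s(1-e)\cL\subset\cL$.
Thus $\ex(e\cL,\cL)\le s\dim W/(p-1)\le sr^2$, since $r\ge1$ unless $W=0$.
Adding these bounds gives (1).
\end{proof}

\subsubsection{Brackets of cycle vectors}
Let $\mathcal T_k$ be the module spanned by the $k$-fold derivatives $\nabla_{\xi_1}\cdots\nabla_{\xi_k}$, with $\xi_i\in\cL$, of members of $e\cF+e[\cW,\cW]$.
Put
\[
\widehat A:=\sum_{k\ge0}\frac1{k!}\,\mathcal T_k(t)\subset\fu .
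\]
Since $\mathcal T_k(t)\subset A\cap\gamma_{k+1}$, we have $A\subset\widehat A\subset\frac1{j!}A+\gamma_{j+1}$ for every $j$.

\begin{lem}\label{lem:hol}
For each $g\in G$ there is $x_g\in\fn^K$, of class $\theta(g)$ in $V_1$, such that $\exp(\ad x_g)$ maps $\widehat A+\fb$ into itself.
\end{lem}
\begin{proof}
Since $K$ is abelian, $G$ acts on sections by $(gf)(y)=\Ad(g)f(g^{-1}yg)$.
This action commutes with $y$, preserves brackets, and satisfies $g\nabla_\xi g^{-1}=\nabla_{\Ad(g)\xi}$.
So it preserves $\cF$, $\cW$ and each $\mathcal T_k$.

Write $gtg^{-1}=\exp(\xi)t$ with $\xi\in\log N$, and put $y_z=\exp(z\xi)t$.
Let $n(z)\in\bN$ solve $n^{-1}n'=-J_{y_z}\xi$ with $n(0)=1$.
This solution is polynomial in $z$, because $\bN$ is nilpotent.
For any section $f$,
\[
\frac{d}{dz}\bigl(\Ad(n(z))f(y_z)\bigr)=\Ad(n(z))(\nabla_\xi f)(y_z).
\]
Put $h=\Ad(n(1)g)$. Taylor's formula, applied to the section $gf$, gives
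\[
h\bigl(f(t)\bigr)=\Ad(n(1))\,(gf)(y_1)=\sum_{i\ge0}\frac1{i!}\bigl(\nabla_\xi^i\,gf\bigr)(t).
\]
Since $k!\,i!$ divides $(k+i)!$, this shows that $h\widehat A\subset\widehat A$.
By Lemma \ref{lem:flat}, it also shows that $h$ commutes with $\sigma$.

Write $n(1)g=\exp(x)\varphi$ with $\varphi\in K$.
Then $\exp(\ad x)$ commutes with $\sigma$, so $\ad x=\ad ex$.
Hence $h$ preserves $\fu$ and $\fb$, and acts on $\fu/\fb$ as $\exp(\ad e_Kx)$.
The class of $\log n(1)$ lies in $(1-\sigma)V_1$, so $x_g:=e_Kx$ has class $\theta(g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}(2)]
It suffices to show that the $j$-fold brackets lie in $\gr_j(\widehat A+\fb)$.
If $u\in\gamma_j\cap(\widehat A+\fb)$ has class $\bar u$, then $(\exp(\ad x_g)-1)u$ lies in $\gamma_{j+1}\cap(\widehat A+\fb)$ and has class $[\theta(g),\bar u]$.
By the Jacobi identity, it therefore remains to treat $j=2$.

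Let $g_1,g_2\in G$. Write $g_i=\exp(w_i)c_i$ with $w_i\in W$ and $c_i\in\exp(\fu)K$.
Modulo $\gamma_2$ we have $(1-\sigma)w_i\equiv(1-e)\log(g_itg_i^{-1}t^{-1})$.
So the class of $w_i$ lies in the $K$-stable module $(1-\sigma)^{-1}(1-e)\Lambda_1$, which is contained in $\gr_1\cW(t)$.

Put $c=c_1c_2c_1^{-1}c_2^{-1}\in\exp\fu$. Then
\[
g_1g_2g_1^{-1}g_2^{-1}=\exp(v_1)\exp(v_2)\exp(v_3)\exp(v_4)\,c,
\]
where $v_1=w_1$, $v_2=\Ad(c_1)w_2$, $v_3=-\Ad(c_1c_2c_1^{-1})w_1$ and $v_4=-\Ad(c)w_2$.
Each $v_i$ lies in $W\cap(\cW(t)+\gamma_2)$.
Since $e[W,\fu]=0$, the Baker--Campbell--Hausdorff formula gives
\[
e\log(g_1g_2g_1^{-1}g_2^{-1})\equiv\log c+\frac12\sum_{i<k}e[v_i,v_k]\pmod{\gamma_3}.
\]
The left side lies in $e\cL$. As $p$ is odd, we conclude that $\log c\in A+\gamma_3$.

On the other hand, $K$ acts trivially on $\fu/\fb$.
So $\log c\equiv[x_1,x_2]$ modulo $\fb+\gamma_3$, where $x_i\in\fn^K$ has class $\theta(g_i)$.
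Hence $[\theta(g_1),\theta(g_2)]\in\gr_2(A+\fb)$.
\end{proof}

\subsection{The excess at one prime}\label{subsec:local}
We return to the setting of Subsection \ref{subsec:inv}.

\begin{prop}\label{prop:local}
For every odd prime $p$,
\[
\sum_j\ex(U_{p,j},\Lambda_j)\lesssim\beta_p+
\begin{cases}
s\,r_p^2&\text{if }r_p<p,\\
s^2r_p^2&\text{if }r_p\ge p.
\end{cases}
\]
\end{prop}
\begin{proof}
Let $K$ be the chosen Sylow subgroup, let $K'$ be its Frattini subgroup, and put $r=r_p$.
Then $\wdim[\fn,K]\le(p-1)r$.

First, we choose $\sigma\in K/K'$.
For a nontrivial irreducible character $\chi$ of $K$, let $m_\chi$ be its multiplicity in $\fn\otimes\mathbb C$.
Such a character has at least $p-1$ Galois conjugates.
So $m_\chi\le r$, and at most $r$ Galois classes occur.
If $\chi$ is nontrivial on $K'$, then it has degree at least $p$ or is linear of order at least $p^2$, and so $m_\chi\le r/p$.
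Call a nontrivial constituent \textit{exceptional} if it is nontrivial on $K'$, or if it is a character of $K/K'$ with $\chi(\sigma)=1$.

If $r<p$, the first kind does not occur.
Fewer than $p$ hyperplanes cannot cover $K/K'$, so we can choose $\sigma$ with no exceptional constituents.
If $r\ge p$, we average over $\sigma$, and find a choice with
\[
\sum_{\chi\text{ exceptional}}m_\chi^2\le\frac rp\sum_\chi m_\chi\le r^2 .
\]

Next, we pass to a quotient.
Let $\fn'$ be the quotient of $\fn$ by the ideal generated by $[\fn,K']$.
The image of $G_K$ in $\exp(\fn')\rtimes K/K'$ is in standard form.
Its intersection $N'$ with $\exp\fn'$ contains the image of $N$ with index at most $|K'|$.
After a conjugation, Proposition \ref{prop:A} gives $A,\fb\subset\fn'$.

Let $\fa\subset\fn$ be the preimage of $\fb$. It is a $K$-stable subspace.
If $r<p$, then $\fa=0$.
If $r\ge p$, then two applications of Lemma \ref{lem:ideal} bound $\dim\fa^K$ by the sum of $m_\chi^2$ over the exceptional $\chi$. In this case
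\[
\dim\fa\le(p-1)r+r^2\le2r^2 .
\]

Put $\cL=\cL(N)$, and let $M_0\subset M$ be the images of $\cL$ and of $\cL(N')+A$ in $\fn/\fa$.
By Lemma \ref{lem:ring}, the image of $\cL$ has colength at most $\beta_p$ in $\cL(N')$.
Give $\fn/\fa$ the quotient filtration. Then Proposition \ref{prop:A}(1) yields
\begin{equation}\label{eq:M}
\sum_j\operatorname{length}(\gr_jM/\gr_jM_0)=\operatorname{length}(M/M_0)\lesssim\beta_p+sr^2 .
\end{equation}

Finally, we return to $\fn$.
Put $U'_1=e_K\Lambda_1$ and $U'_j=j!\,U_{p,j}$ for $j\ge2$.
The image of $U'_j$ in $\gr_j(\fn/\fa)$ lies in $\gr_jM$.
For $j\ge2$ this is Proposition \ref{prop:A}(2).
For $j=1$ it holds because $e\cL(N')\subset A$ and $e_K\equiv e$ modulo $\fb$.
We obtain homomorphisms
\[
(U'_j+\gr_j\cL)/\gr_j\cL\longrightarrow\gr_jM/\gr_jM_0 .
\]
The kernel is killed by $p^{j\kappa}$, by Lemma \ref{lem:theta}(2).
It embeds in $(\cL+\fa+\gamma_{j+1})/(\cL+\gamma_{j+1})$, which is a quotient of $\fa$, so it needs at most $\dim\fa$ generators.
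Hence the kernels have total length at most $s^2\kappa\dim\fa$.

The module $U_{p,1}/U'_1$ is a quotient of $K$, and $\ord_p(j!)\le\lfloor j/(p-1)\rfloor$.
So $\sum_j\ex(U_{p,j},U'_j)\le\beta_p$.
Also $\sum_j\ex(\gr_j\cL,\Lambda_j)\le\beta_p$ by Lemma \ref{lem:ring}.
Together with \eqref{eq:M}, these bounds prove the proposition.
\end{proof}

\subsection{Main theorem}\label{subsec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $L$ run over the kernels of the actions of $F$ on the irreducible summands of $V_1$.
By Lemma \ref{lem:irr}(1) and Schreier's lemma, each $G_L$ has a finite generating set of moderate length.
Let $X$ consist of the vectors $\theta_L(g)$ for these generators $g$.
It spans $V_1$, and its elements have moderate cost.
Choose short bases, with spans $B_j$.

For a prime $p$, let $\varepsilon_p=\sum_j\ord_p[B_j+\Lambda_j:\Lambda_j]$.
This vanishes unless $p$ divides $|F|$, and then $p\le2d$.
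By Proposition \ref{prop:count} and Lemma \ref{lem:theta}(2),
\begin{equation}\label{eq:triv}
-\log c(G,S)\lesssim d+\sum_p\varepsilon_p,\qquad\varepsilon_p\le\kappa d .
\end{equation}

Fix $p$. For $x=\theta_L(g)\in X$, put $x^*=e_{F_p}x=\theta_{LF_p}(g)$.
By Lemma \ref{lem:theta}(3), $x^*\in U_{p,1}$.
For a short basis vector $b\in V_j$, let $b^*\in U_{p,j}$ be obtained by replacing each $x$ by $x^*$.
Let $n_{p,j}$ be the rank of the span of the differences $b-b^*$, and put $\mu_p=\sum_jj\,n_{p,j}$.
Since $p^{j\kappa}(b-b^*)\in\Lambda_j\otimes\Zp$,
\begin{equation}\label{eq:split}
\varepsilon_p\le\sum_j\ex(U_{p,j},\Lambda_j)+\kappa\mu_p .
\end{equation}

We bound $\mu_p$ in two ways.
The differences $b-b^*$ lie in the ideal of Lemma \ref{lem:rho}, so
\[
\mu_p\le\min\{d,\ \rho_p+2\rho_p^2/(p-1)\}.
\]
Moreover $x^*=x$ unless $p$ divides $|F/L|$.
By Lemma \ref{lem:irr}(1), a given $b\in V_j$ thus satisfies $b^*\ne b$ for only $O(j\log d)$ primes.
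Hence $\sum_p\mu_p\lesssim sd$.

Let $a,Q\ge1$ and $k\in\{1,2\}$.
For primes with $p-1>Q$, bound the minimum below by the geometric mean and use Lemma \ref{lem:rho}. This gives
\[
\sum_p\min\Bigl\{d,\frac{a\rho_p^2}{(p-1)^k}\Bigr\}\lesssim dQ+a^{1/2}d^{3/2}Q^{-k/2}.
\]
With $k=a=1$ and $Q=d^{1/3}$, we obtain $\sum_p\mu_p\lesssim d^{4/3}$.
With $k=2$ and $Q=(ad)^{1/4}$, we obtain $\sum_p\min\{d,ar_p^2\}\lesssim a^{1/4}d^{5/4}$.

A prime with $r_p\ge p$ has $\rho_p\ge p(p-1)$, so there are $\lesssim d^{1/3}$ such primes.
Combine these estimates with \eqref{eq:triv}, \eqref{eq:split} and Proposition \ref{prop:local}, using only \eqref{eq:triv} for $p=2$. We get
\[
-\log c(G,S)\lesssim s^{1/4}d^{5/4}+\min\{s^{1/2}d^{5/4},\,d^{4/3}\}+\min\{sd,\,d^{4/3}\}.
\]
Since $s\le\sqrt{2d}$, each term is $\lesssim\min\{s^{1/2}d^{5/4},\,d^{11/8}\}$.
\end{proof}

\section{Examples}\label{sec:ex}

We construct groups of class $3$ in which $r^2$ central coordinates each lose a factor $p$, simultaneously for all primes $p\le P$.
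This proves Theorem \ref{thm:main}(2).

\subsection{The construction}
Fix integers $P\ge3$ and $r\ge1$, and let $p$ run over the primes up to $P$. Put
\[
m:=\prod_pp,\qquad f(t):=(t-1)^2\prod_p\frac{t^p-1}{t-1},\qquad M:=\Z[t^{\pm1}]/(f).
\]
Choose integers $c_p$ with $c_p\equiv1\pmod p$ and $c_p\equiv0\pmod{m/p}$.
Write $[k]_p\in\{0,\dots,p-1\}$ for the residue of $k$, and define
\[
\psi(k):=\frac1m\Bigl(k-\sum_pc_p[k]_p\Bigr)\in\Z .
\]
This sequence is annihilated by $f$, evaluated at the shift or at its inverse.
So $B(t^k,t^{k'}):=\psi(k'-k)$ defines a $t$-invariant bilinear form on $M$.

Let $H=M^r\times M^r\times\Z^{r\times r}$, with product
\[
(x,y,z)(x',y',z')=\bigl(x+x',\ y+y',\ z+z'+(B(x_i,y'_j))_{i,j}\bigr),
\]
and let $G=H\rtimes\langle t\rangle$, where $t$ has infinite order.
Let $S$ consist of $t$ and the elements $1\in M$ in the $2r$ copies of $M$.

Put $\delta=t^m-1$.
Then $\delta^2M=0$, the module $\delta M$ has rank one, and $B(\delta,1)=\psi(-m)-\psi(0)=-1$.
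It follows that $S$ generates $G$, and that $H\rtimes\langle t^m\rangle$ is nilpotent of class $3$ with
\[
h_1=1+2r(\deg f-1),\qquad h_2=2r,\qquad h_3=r^2 .
\]
The growth degree of $G$ is therefore $d_0=1+2r(\deg f+1)+3r^2$.

\subsection{The growth constant}
Write a word of length at most $n$ as a product of conjugates by powers of $t$ of the generators in $H$ and their inverses, followed by $t^k$ with $|k|\le n$.

Each of its $2r$ coordinates in $M$ is represented by a Laurent polynomial $u$, supported in $[-n,n]$ and of $\ell^1$-norm at most $n$.
The class of $u$ is determined by $u(1)$, by $u'(1)$, and by its residues modulo the polynomials $(t^p-1)/(t-1)$.
These data consist of $\deg f-1$ integers of absolute value at most $n$, and one of absolute value at most $n^2$.

Each central coordinate is a sum of at most $n^2$ terms $\pm\psi(k)$ with $|k|\le n$.
Its absolute value is thus at most $n^3/m+O(n^2)$, where the implied constant does not depend on $n$. Hence
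\[
b_{G,S}(n)\le(2n+1)^{h_1}(2n^2+1)^{h_2}\bigl(2n^3/m+O(n^2)\bigr)^{r^2},
\]
and $c(G,S)\le2^{d_0}m^{-r^2}$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For large $d$, take $P=\lfloor(d/6)^{1/4}\rfloor$ and $r=P^2$.
Then $\deg f+1\le P^2$, so $d_0\le6P^4\le d$.
The group $G\times\Z^{d-d_0}$ has degree $d$ and class $3$.
With the standard generators of $\Z^{d-d_0}$ added to $S$, its growth constant is at most $2^dm^{-P^4}$.
By Chebyshev's estimate $\log m\ge P/C$, this is at most $\exp(-d^{5/4}/C)$.
\end{proof}

\end{document}
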